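\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Proposition}[theoremalph]{Proposition}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A direct proof that generic expansive\\ homoclinic classes are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a direct proof of the theorem of Yang and Gan that expansive
homoclinic classes of $C^1$ generic diffeomorphisms are hyperbolic.
The main point is that expansiveness and domination yield shadowing
by a connectedness argument.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed Riemannian manifold of dimension $d$, and
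${\rm Diff}^1(M)$ carries the $C^1$ topology. Consider a compact
invariant set $\Lambda$ of $f\in{\rm Diff}^1(M)$. A continuous
invariant splitting $T_\Lambda M=E\oplus F$ is \emph{dominated} if,
for some $c>0$ and $\lambda\in(0,1)$,
$$\|Df^n|_{E(x)}\|\cdot\|Df^{-n}|_{F(f^nx)}\|\le c\lambda^n
\qquad(x\in\Lambda,\ n\ge0).$$
If each of the two factors is bounded by $c\lambda^n$, then $\Lambda$
is \emph{hyperbolic}. The set $\Lambda$ is \emph{expansive}, with
constant $\alpha>0$, if distinct points $x,y\in\Lambda$ always have
$d(f^nx,f^ny)\ge\alpha$ for some $n\in\mathbb Z$. A
\emph{$\delta$-pseudo-orbit} is a sequence with
$d(f(x_n),x_{n+1})\le\delta$ for all $n$. It is \emph{$\eta$-shadowed}
by $y$ if $d(f^ny,x_n)\le\eta$ for all $n$.

For a hyperbolic periodic point $p$, we write $W^s(p)$ and $W^u(p)$
for the invariant manifolds of its whole orbit $\Orb(p)$, and $p_g$
for its continuation. Periods are always minimal periods. We write
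$q\sim p$ if $W^u(p)$ has a transverse intersection with $W^s(q)$ and
$W^u(q)$ has one with $W^s(p)$. The \emph{homoclinic class} $H(p)$ is
the closure of $\{q:q\sim p\}$. It is transitive and, unless it equals
$\Orb(p)$, it is the closure of the set of transverse homoclinic
points of $p$.

A statement holds \emph{for $C^1$ generic $f$} if it holds on a
countable intersection of open dense subsets of ${\rm Diff}^1(M)$. We
use textbook facts on hyperbolic sets and dominated splittings (for the
latter see \cite[Appendix B]{BDV05}), and three further results.
\begin{itemize}
\item \emph{Kupka--Smale.} For $C^1$ generic $f$, all periodic points
are hyperbolic, and all intersections of their stable and unstable
manifolds are transverse.
\item \emph{Bonatti--Crovisier} \cite{BoC04}. For $C^1$ generic $f$
and every periodic point $p$, a point belongs to $H(p)$ if and only
if, for every $\delta>0$, it lies on a $\delta$-pseudo-orbit from $p$
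to $p$.
\item \emph{Franks' lemma} \cite{Fra71}. Each neighborhood
$\mathcal U$ of $f$ admits $\eps>0$ with the following property. Given
a finite set $X$, a neighborhood $U$ of $X$, and linear maps $L_x$ with
$\|L_x-Df(x)\|\le\eps$ for $x\in X$, some $g\in\mathcal U$ equals $f$
on $X$ and outside $U$, and equals $L_x$ near each $x\in X$ in
exponential charts.
\end{itemize}

Most of the work goes into the next statement.

\begin{Proposition}\label{Prop:main}
For $C^1$ generic $f$, every expansive homoclinic class
$H=H(p)\ne\Orb(p)$ has the following properties.
\begin{enumerate}
\item There is a dominated splitting $T_HM=E\oplus F$ with
$\dim E=\dim W^s(p)$.
\item For every $\eta>0$ there is $\delta>0$ such that every
$\delta$-pseudo-orbit in $H$ is $\eta$-shadowed by a point of $H$.
\item There is $\eps>0$ such that, if $q\sim p$ lies outside $\Orb(p)$
and has period $k$, and the linear maps $L_i:E(f^iq)\to E(f^{i+1}q)$
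satisfy $\|L_i-Df|_{E(f^iq)}\|\le\eps$, then $L_{k-1}\cdots L_0$ has
spectral radius less than $1$.
\end{enumerate}
\end{Proposition}

Robustly expansive homoclinic classes were studied in
\cite{PPV05,PPSV09,SaV06,SaV09}. Yang and Gan \cite{YG09} treated the
generic case. They obtain estimates on periodic orbits from results in
\cite{BDP03,SaV06,Gou16,Man82}, and then rely on \cite{SaV09} to pass
from these estimates to hyperbolicity. That passage can also be made
with a later and more general theorem of Wang \cite{Wan15}, whose proof
needs delicate connecting perturbations. We invoke none of these
results. Item 2 is proved by deforming the jumps of a pseudo-orbit to
zero, and a computation of a trace then turns items 2 and 3 into
uniform contraction. No center-stable plaques, Pliss times or selecting
lemmas are needed. This gives a new proof of the following.

\begin{theoremalph}[Yang--Gan]\label{Thm:main}
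If $f$ is $C^1$ generic, then all its expansive homoclinic classes are
hyperbolic.
\end{theoremalph}

Several of the ideas are borrowed. Lemma \ref{Lem:generic} is the Baire
argument of \cite{YG09}. Item 1 is Ma\~n\'e's small-angle argument
\cite{Man82}, run along homoclinic orbits; compare \cite{Wen02}. In the
proof of item 3, Step 1 reproves an easy case of Gourmelon's theorem
\cite{Gou16}, and Step 2 uses an affine model as in
\cite{BDP03,ABCDW07}. The idea of finding a weak periodic orbit that
$W^u(p)$ approaches from both sides, and splitting it in two, comes
from Sambarino and Vieitez \cite{SaV06}; the radial perturbation used
for this appears in \cite[Section 2]{Wen14}. The plan of combining
domination, shadowing and periodic estimates is also known; see
\cite{WGW09} and \cite[Section 4]{Wen14}. Estimate \eqref{eq:gap} below
is a standard consequence of expansiveness, used for shadowing in
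\cite{Ach19}, for example. We have not found the deformation argument
for item 2 in the literature.

\section{Proof of Proposition \ref{Prop:main}}

We begin with one generic property, and then take the three items in
order. Let $p$ be a hyperbolic periodic point of a diffeomorphism $g$.
Two distinct points $x,y$ are \emph{$\alpha$-twins for $p$} if
$$\sup_{n\in\mathbb Z}d(g^nx,g^ny)<\alpha$$
and each of them is either a transverse homoclinic point of $p$ or a
periodic point related to $p$ by $\sim$. Twins belong to $H(p)$.

\begin{Lemma}\label{Lem:generic}
For $C^1$ generic $f$, every expansive homoclinic class $H(p)$ admits
an expansivity constant $\alpha$ and a neighborhood $\mathcal U$ of $f$
such that no $g\in\mathcal U$ has $\alpha$-twins for $p_g$.
\end{Lemma}

\begin{proof}
Fix a countable base of $M$. For $V$ in this base, $k\in\mathbb N$ and
rational $\alpha>0$, let $\mathcal O(V,k,\alpha)$ be the set of
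diffeomorphisms having $\alpha$-twins for some hyperbolic point of
period $k$ in $V$. The orbits of this point and of the twins form a
hyperbolic set, which persists through a conjugacy close to the
inclusion. So $\mathcal O(V,k,\alpha)$ is open, and a generic $f$ lies
on the boundary of none of these countably many sets.

Let $\alpha$ be a rational expansivity constant of $H(p)$, let $k$ be
the period of $p$, and let $V\ni p$ contain no other fixed point of
$f^k$. Then $f\notin\mathcal O(V,k,\alpha)$, so a neighborhood of $f$
misses this set.
\end{proof}

From now on $f$ is generic, $H=H(p)\ne\Orb(p)$ is expansive, and
$\alpha$, $\mathcal U$ are given by Lemma \ref{Lem:generic}. Let
$C\ge1$ bound $\|Df\|$ and $\|Df^{-1}\|$. At a transverse homoclinic
point $x$ of $p$, put $E(x)=T_xW^s(p)$ and $F(x)=T_xW^u(p)$.

\begin{Lemma}\label{Lem:tangency}
There is $\eps_0>0$ such that no transverse homoclinic point $x$ of $p$
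carries nonzero vectors $u_n\in T_{f^nx}M$, $0\le n\le N$, with
$$u_0\in F(x),\qquad u_N\in E(f^Nx),\qquad
|u_{n+1}-Df\,u_n|\le\eps_0|u_n|\quad(0\le n<N).$$
\end{Lemma}

\begin{proof}
Suppose such vectors exist, with $\eps_0$ small. Franks' lemma at
$x,\dots,f^{N-1}x$ gives $g\in\mathcal U$ with the same homoclinic
orbit and with $Dg\,u_n=u_{n+1}$. For $g$, the vector $u_0$ is tangent
to both $W^u(p)$ and $W^s(p)$.

In a chart centered at $x$, choose $a_t$ and $b_t$ in small discs of
$W^u(p)$ and $W^s(p)$ through $x$, both of the form $tu_0+o(t)$. There
are diffeomorphisms $h_t$, supported in the ball of center $tu_0$ and
radius $t|u_0|/2$, with $h_t(a_t)=b_t$ and $h_t\to{\rm id}$ in the
$C^1$ topology as $t\to0$. For small $t$ this ball misses the orbit of
$x$ and the points $g^{-n}a_t$, $g^nb_t$, $n\ge1$. Hence $x$ and $a_t$
are distinct homoclinic points of $g\circ h_t\in\mathcal U$, and their
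orbits are uniformly close. An arbitrarily small change of the
derivative at these two points makes both transverse. They are then
$\alpha$-twins, contrary to Lemma \ref{Lem:generic}.
\end{proof}

\begin{proof}[\bf Proof of item 1]
Let $x$ be a transverse homoclinic point. Lemma \ref{Lem:tangency} with
$N=1$ shows that a unit vector of $F(x)$ is at distance at least
$\eps_0/C$ from $E(x)$. So both projections of $E(x)\oplus F(x)$ have
norm at most $K=1+C/\eps_0$.

Take unit vectors $v\in E(x)$ and $w\in F(x)$, with iterates $v_n$ and
$w_n$. Put $\gamma=\eps_0/(CK)$, $c_0=0$,
$c_n=\gamma(1+\gamma)^{n-1}$ for $n\ge1$, and $u_n=w_n+c_nv_n$. Then
$|u_1-Df\,u_0|=\gamma|v_1|\le\eps_0|u_0|$, and for $n\ge1$,
$$|u_{n+1}-Df\,u_n|=\gamma c_n|v_{n+1}|\le\gamma Cc_n|v_n|
\le\eps_0|u_n|.$$
If $|w_n|\le\gamma c_n|v_n|$ for some $n\ge1$, we may instead end the
sequence with $u_{n+1}=c_nv_{n+1}\in E$, because the last error is
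$|w_{n+1}|\le\gamma Cc_n|v_n|\le\eps_0|u_n|$. Lemma \ref{Lem:tangency}
forbids this. Therefore
$$|w_n|>\gamma^2(1+\gamma)^{n-1}|v_n|\qquad(n\ge1).$$
Thus $E\oplus F$ is dominated over a dense invariant subset of $H$, and
it extends to a dominated splitting over $H$.
\end{proof}

The bound $K$ on the projections holds on all of $H$. By uniqueness of
dominated splittings of given dimensions, $E\oplus F$ is the hyperbolic
splitting on the orbit of every $q\sim p$.

\begin{proof}[\bf Proof of item 2]
We may take $\eta<\alpha$ small. For $x\in\Orb(p)$, let $W^s_\eta(x)$
and $W^u_\eta(x)$ be the sets of points whose forward, respectively
backward, orbit stays within $\eta$ of that of $x$. These are local
invariant manifolds. Domination provides an integer $m$ and a cone
field around $F$ on the $\eta$-neighborhood of $H$, which is invariant
under compositions of $m$ maps $C^1$ close to $f$, along trajectories
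in that neighborhood. Vectors tangent to $W^u_\eta(x)$ lie in the
cones, and nonzero vectors tangent to $W^s_\eta(x)$ do not.

By compactness, it suffices to shadow finite pseudo-orbits. Since $H$
is transitive, we may extend these within $H$. So consider a
$\delta$-pseudo-orbit $(x_n)_{n\in\mathbb Z}$ in $H$ that follows the
orbit of $p$ for $n\le0$ and for $n\ge N$, where $N$ is a multiple of
$m$. For $0\le n<N$, choose a continuous path of diffeomorphisms
$f_{n,t}$, $t\in[0,1]$, at $C^1$ distance $O(\delta)$ from $f$, with
$$f_{n,0}=f,\qquad f_{n,1}(x_n)=x_{n+1}.$$
For all other $n$ put $f_{n,t}=f$. Each $(t,y)\in[0,1]\times M$ defines
a sequence $(y_n)_{n\in\mathbb Z}$ by $y_0=y$ and
$y_{n+1}=f_{n,t}(y_n)$. Let
$$Y=\{(t,y):\ d(x_n,y_n)\le\eta\ \text{ for all }n\in\mathbb Z\}.$$
This set is compact and contains $(1,x_0)$. For $(t,y)\in Y$ we have
$y_0\in W^u_\eta(x_0)$ and $y_N\in W^s_\eta(x_N)$.

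We claim that if $\delta$ is small, depending on $\eta$ but not on the
pseudo-orbit, then every $(t,y)\in Y$ satisfies
\begin{equation}\label{eq:gap}
d(x_n,y_n)\le\eta/2\qquad\text{for all }n\in\mathbb Z.
\end{equation}
Otherwise let $\delta\to0$, and pass to a limit at indices where
\eqref{eq:gap} fails. We get distinct points $x\in H$ and $y\in M$
whose $f$-orbits stay within $\eta$ of each other. Each sequence
$(y_n)$ is an $O(\delta)$-pseudo-orbit tending to $\Orb(p)$ in both
directions, so $y\in H$ by the Bonatti--Crovisier theorem. This
contradicts expansiveness.

Now let $(t,y)\in Y$ and $G_t=f_{N-1,t}\circ\dots\circ f_{0,t}$. By
\eqref{eq:gap}, $y_0$ and $y_N$ are interior points of $W^u_\eta(x_0)$
and $W^s_\eta(x_N)$. By the cone field, $G_t(W^u_\eta(x_0))$ is
transverse to $W^s_\eta(x_N)$ at $y_N$. So this intersection persists
for $t'$ near $t$, and by \eqref{eq:gap} again it gives a point
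$(t',y')\in Y$. The projection of $Y$ to $[0,1]$ is therefore open,
closed and nonempty. Hence $Y$ contains a point $(0,y)$. This $y$ lies
in $W^u(p)\pitchfork W^s(p)\subset H$ and $\eta$-shadows $(x_n)$.
\end{proof}

\begin{proof}[\bf Proof of item 3]
Suppose that $q$ and $(L_i)$ violate item 3 for a small $\eps$. We will
create $\alpha$-twins by a perturbation of size $O(\eps)$, with a
constant depending only on $f$. This contradicts Lemma
\ref{Lem:generic}.

We use exponential charts along $\Orb(q)$, with coordinates
$(x,u)\in E\oplus F$, and call $\{u=0\}$ and $\{x=0\}$ the stable and
unstable axes. Sufficiently small perturbations preserve $q\sim p$. For
the two larger ones we use the following observation.
\begin{itemize}
\item[$(*)$] Suppose the map is linear near $\Orb(q)$. Fix a transverse
heteroclinic orbit from $p$ to $q$, and one from $q$ to $p$. A small
neighborhood $U$ of $\Orb(q)$ meets the first only in the stable axes
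and the second only in the unstable axes. So $q\sim p$ survives every
perturbation supported in $U$ for which $q$ stays hyperbolic with these
axes as local invariant manifolds. Indeed, the first orbit is unchanged
until it enters $U$, and the second after it leaves $U$.
\end{itemize}

\smallskip\noindent\emph{Step 1: a weak eigenvalue.}
After an arbitrarily small perturbation, $f(x,u)=(A_ix,B_iu)$ near
$f^iq$. Put
$$A_i(t)=(1-t)A_i+tL_i,\qquad A(t)=A_{k-1}(t)\cdots A_0(t).$$
The spectral radius $\rho(t)$ of $A(t)$ is continuous, and
$\rho(0)<1\le\rho(1)$. Choose $t_1$ with $\rho<1$ on $[0,t_1]$ and
$\rho(t_1)>e^{-\eps}$. By compactness there is $N$ with
$\|A(t)^N\|\le1/4$ for all $t\in[0,t_1]$.

Given $\delta\in(0,1)$, take a smooth $\tau:[0,\infty)\to[0,t_1]$ that
equals $t_1$ near $0$ and satisfies $|s\tau'(s)|\le\delta$. Its support
can be arbitrarily small, since $\int_0^1 ds/s=\infty$. Define
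$$g(x,u)=\big(A_i(\tau(|(x,u)|))\,x,\ B_iu\big)\quad\text{near }f^iq,$$
and $g=f$ elsewhere. The derivative changes by at most $2K\eps$ in the
charts. On the stable axes, $\log|x|$ changes by a bounded amount at
each iterate, so $\tau(|x|)$ varies by $O(\delta)$ during $Nk$
iterates. For small $\delta$ this gives $|g^{Nk}(x,0)|\le|x|/2$ on a
neighborhood of $q$ in the stable axis, independent of the support of
$\tau$. By $(*)$, $q\sim p$ for $g$. Near $q$ we now have
$$g^k(x,u)=(Ax,Bu),$$
where $A=A(t_1)$ has spectral radius $\rho\in(e^{-\eps},1)$.

\smallskip\noindent\emph{Step 2: an affine model.}
All perturbations in this step are arbitrarily small, and we keep the
name $g$. First arrange that the eigenvalues of $A$ of modulus $\rho$
are either one simple real eigenvalue, or a simple conjugate pair whose
argument is an irrational multiple of $\pi$.

Since $q\sim p$ and $q\notin\Orb(p)$, the point $q$ has a transverse
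homoclinic orbit. Along it, the tangent space of $W^u(q)$ tends to $F$
in the future, and that of $W^s(q)$ tends to $E$ in the past. Franks'
lemma, at one point far in the future and one far in the past, makes
these spaces equal to $F$ and $E$ beyond those points.

Choose a box $D=D^s\times D^u$ around $q$, with $AD^s\subset\Int D^s$
and $B^{-1}D^u\subset\Int D^u$. Take it so small that $(*)$ applies,
$g^k$ is linear on $D$, and $g(D),\dots,g^{k-1}(D)$ miss $D$. We also
require that the homoclinic orbit meet $D$ only at interior points on
the axes. This orbit leaves $D$ at a point $(0,z')$ and returns at
$(z,0)=g^\ell(0,z')$, and the derivative of this passage preserves $E$
and $F$. After a perturbation near $g^{-1}(z,0)$,
\begin{equation}\label{eq:transition}
g^\ell(x,u)=\big(z+Tx,\ S(u-z')\big)\qquad\text{near }(0,z'),
\end{equation}
with $T$ and $S$ invertible. Perturbations at the same place move $T$
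and $z$ freely by small amounts. They do not affect $g^k|_D$ or the two
orbits in $(*)$.

Let $V\subset E$ be the line or plane belonging to the eigenvalues of
modulus $\rho$, and $\Pi:E\to V$ the spectral projection. Give $V$ an
inner product for which $\rho^{-1}A|_V$ is an isometry. Then $R\Pi$ is
a limit point of $\rho^{-n}A^n$ for every $R\in SO(V)$. Move $T$ so
that the largest singular value of $\Pi T|_V$ is simple and nonzero.
As $\dim V\le2$, we can choose $R\in SO(V)$ making $\Pi TR$
self-adjoint on $V$. Then $\Pi TR$, and hence $TR\Pi$, has a simple
nonzero real eigenvalue of strictly largest modulus. Let
$\phi=\phi\circ\Pi$ be a corresponding left eigenvector of $TR\Pi$.
Moving $z$ and choosing the sign of $\phi$, we get $\phi(z)>0$. The
maps $\rho^mA^{-m}|_V$ accumulate on the identity, so we can fix
$m\ge1$ with
\begin{equation}\label{eq:order}
0<\phi(z)<\phi(A^{-m}z).
\end{equation}

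Fix small closed balls $W\subset\Int D^s$ about $z$ and
$Z\subset\Int D^u$ about $z'$, such that the sets $A^jW$, $j\ge0$, are
pairwise disjoint. Put $Z_0=S(Z-z')$, a neighborhood of $0$ in $D^u$.
Take $n$ large along a sequence with $\rho^{-n}A^n\to R\Pi$, and put
$P=TA^n$. Then $P$ has a simple real eigenvalue $\mu$ of strictly
largest modulus, with $|\mu|$ comparable to $\rho^n$. In particular,
\begin{equation}\label{eq:mu}
|\mu|<1<|\mu|e^{(n+1)\eps}.
\end{equation}
Its left eigenvector $\phi_n$ can be chosen to tend to $\phi$. Let $v$
be a unit eigenvector for $\mu$ with $\phi_n(v)>0$.

The map $x\mapsto z+Px$ sends $W$ into $\Int W$. Its fixed point $a$ is
different from $z$ and tends to $z$ as $n$ grows. Consider the points
$y_0=z$ and $y_1=z+TA^{n-m}z$ of $\Int W$. We have $y_0-a=-Pa$ and
$y_1-a=P(A^{-m}z-a)$. So \eqref{eq:order} gives, for large $n$,
\begin{equation}\label{eq:sides}
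\phi_n(y_0-a)\,\phi_n(y_1-a)=-\mu^2\phi_n(a)\,\phi_n(A^{-m}z-a)<0.
\end{equation}
Fix such an $n$, so large that also $SB^n$ is expanding,
$B^{-n}Z\cup B^{m-n}Z\subset\Int Z_0$, and \eqref{eq:transition} holds
near $(A^nW\cup A^{n-m}W)\times Z$ as the first return to $D$.

\smallskip\noindent\emph{Step 3: the twins.}
Let $\theta(s)=\eps(1-s^2)^2$ for $0\le s\le1$, and $\theta(s)=0$ for
$s\ge1$. For small $r>0$, define $h_0:E\to E$ by
$$h_0(A^ja+w)=A^ja+e^{\theta(|w|/r)}w\qquad(|w|\le r,\ 0\le j\le n),$$
and $h_0={\rm id}$ elsewhere. We take $r$ so small that the $j$th ball
lies in $A^j(W\setminus\{z\})$. Then $h_0$ is a diffeomorphism with
$\|Dh_0-I\|=O(\eps)$, which preserves each $A^jW$ and fixes each
$A^jz$. Fix a bump function $\kappa$ supported in $\Int D^u$ and equal
to $1$ near $B^{-1}D^u\cup Z$. Put
$$h(x,u)=\big(x+\kappa(u)(h_0(x)-x),\ u\big),\qquad \tilde g=g\circ h.$$
For small $r$, $h$ is at $C^1$ distance $O(K\eps)$ from the identity.
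It fixes the unstable axis and a neighborhood of $q$, and all orbits of
$Ah_0$ tend to $0$. By $(*)$, $q\sim p$ for $\tilde g$.

On $W\times B^{-n}Z$ we have a product:
$$\tilde g^{\,nk+\ell}(x,u)=\big(\Psi(x),\ S(B^nu-z')\big),
\qquad\Psi(x)=z+Th_0(Ah_0)^n(x).$$
Here $\Psi(W)\subset\Int W$. The second factor expands $B^{-n}Z$ onto
$Z_0$ and has a fixed point $u_*$. The manifold $W^u(q)$ contains
$\{0\}\times Z$, hence its image $\{y_0\}\times Z_0$. It also contains
$\{y_1\}\times Z_0$, which is the image of $\{z\}\times B^{m-n}Z$.

Suppose that a hyperbolic sink $x_*\in\Int W$ of $\Psi^2$ attracts
$y_i$. Then $(x_*,u_*)$ is a hyperbolic periodic point of $\tilde g$.
Its stable manifold crosses $\{y_i\}\times Z_0\subset W^u(q)$
transversally at $(y_i,u_*)$. Its unstable manifold contains
$\{x_*\}\times Z_0$, which crosses $W\times\{0\}\subset W^s(q)$
transversally. Thus $(x_*,u_*)\sim q\sim p$. It remains to find two
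nearby sinks of this kind.

Since $h_0$ is radial about each $A^ja$, we have
$\Psi(a+w)=a+\psi(w)$, where
$$\psi(w)=\beta(w)Pw,\qquad
\beta(w)=\exp\sum_{j=0}^n\theta(|w_j|/r),$$
with $w_0=w$ and $w_{j+1}=e^{\theta(|w_j|/r)}Aw_j$. The function
$\beta$ is even, equals $e^{(n+1)\eps}$ at $0$, and equals $1$ outside
a ball whose radius tends to $0$ with $r$. Along the ray $w=tv$, $t>0$,
each $|w_j|$ has positive derivative in $t$. So $\beta(tv)$ has
negative derivative wherever it exceeds $1$. By \eqref{eq:mu}, there is
a unique $t_*>0$ with $|\mu|\beta(t_*v)=1$, and $t_*\to0$ as $r\to0$.

On the line $\mathbb Rv$, $\psi$ acts up to sign as the increasing map
$t\mapsto|\mu|\beta(tv)t$. Its fixed point $t_*$ has derivative in
$(0,1)$ and attracts $(0,\infty)$. On $E/\mathbb Rv$, the derivative
$D\psi(\pm t_*v)$ induces $P/|\mu|$, whose spectral radius there is
less than $1$. Hence $\pm t_*v$ are hyperbolic sinks of $\psi^2$.

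Let $w\in W-a$ with $\phi_n(w)>0$. The points $\psi^{2j}(w)$ are
bounded and are positive multiples of $P^{2j}w$, so their directions
tend to $v$. They do not tend to $0$, because near $0$ the map $\psi^2$
multiplies $\phi_n$ by a factor greater than $1$. So they accumulate on
some $tv$ with $t>0$, and therefore converge to $t_*v$. As $\psi$ is
odd, points with $\phi_n(w)<0$ converge to $-t_*v$.

By \eqref{eq:sides}, each of the sinks $a\pm t_*v$ attracts one of
$y_0,y_1$. So the two points $(a\pm t_*v,u_*)$ are related to $p$. Both
are fixed by $\tilde g^{\,2(nk+\ell)}$, and their distance tends to $0$
with $r$, while $n$ is fixed and $D\tilde g$ is bounded. For small $r$
they are $\alpha$-twins.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}

We may assume $H=H(p)\ne\Orb(p)$. We show that $E$ is uniformly
contracted. The same argument for $f^{-1}$ shows that $F$ is uniformly
expanded.

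First, every periodic point $q\in H$ satisfies $q\sim p$. Indeed, $H$
contains arbitrarily fine pseudo-orbits that follow $\Orb(p)$ in the
past and $\Orb(q)$ in the future, and conversely. Shadowing them gives
points of $W^u(p)\cap W^s(q)$ and of $W^u(q)\cap W^s(p)$. These
intersections are transverse by the Kupka--Smale theorem.

Next, there are $\gamma>0$ and $k_0$ such that, for $q\in H$ of period
$k\ge k_0$ and linear maps $L_i:E(f^iq)\to E(f^{i+1}q)$ within $\gamma$
of $Df|_E$,
\begin{equation}\label{eq:norm}
\|L_{k-1}\cdots L_0\|\le e^{-\gamma k}.
\end{equation}
To see this, take $k_0$ larger than the period of $p$. Call the product
$P$, and choose unit vectors $v,w$ with $Pv=\|P\|w$. Multiply every
$L_i$ by $e^{2\gamma}$, and compose $L_0$ on the right with
$I\pm\gamma\langle\cdot,w\rangle v$. For small $\gamma$, item 3 applies
to both resulting families. Their products have traces
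$$e^{2\gamma k}\big(\operatorname{tr}P\pm\gamma\|P\|\big),$$
and both must have modulus less than $d$. Thus
$\|P\|<(d/\gamma)e^{-2\gamma k}$, which gives \eqref{eq:norm} when
$k_0$ is large.

Fix a nonperiodic point $x_*\in H$. Choose $\eta<\alpha/2$ so small
that no point within $\eta$ of $x_*$ has period less than $k_0$. Since
$E$ is continuous, we may also assume that its fibers over $\eta$-close
points are identified by isometries, in such a way that the maps
$Df|_E$ along two $\eta$-close orbit segments differ by at most
$\gamma$. Let $\delta$ be given by item 2. By transitivity and
compactness, there is $N$ such that any two points of $H$ are joined by
a $\delta$-pseudo-orbit in $H$ that passes through $x_*$ and has at
most $N$ steps.

Now take any $x\in H$ and $n\ge1$. Close up $x,fx,\dots,f^nx$ in this
way to a periodic $\delta$-pseudo-orbit with $m$ steps, where
$n\le m\le n+N$. It is $\eta$-shadowed by some $q\in H$, and $f^mq=q$
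by expansiveness. The period $k$ of $q$ divides $m$, and $k\ge k_0$
because the orbit of $q$ passes within $\eta$ of $x_*$. For $0\le i<n$,
let $L_i$ be $Df|_{E(f^ix)}$, transported to the orbit of $q$ by the
isometries. For $n\le i<m$, let $L_i=Df|_{E(f^iq)}$. Applying
\eqref{eq:norm} to each of the $m/k$ consecutive blocks of length $k$,
we obtain
$$\|Df^n|_{E(x)}\|=\|L_{n-1}\cdots L_0\|
\le C^N\|L_{m-1}\cdots L_0\|\le C^Ne^{-\gamma n}.$$
The constants do not depend on $x$ or $n$, so $E$ is uniformly
contracted. \qed

\end{document}
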